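\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Sol}{\mathsf{S}}
\newcommand{\HS}{\mathbb{R}^d_+}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
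\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof of maximal $L_1$-regularity]{A short proof of maximal
$L_1$-regularity for the Stokes equations with free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shibata and Watanabe proved maximal $L_1$-regularity for the Stokes equations in
$\mathbb R^d_+$, $d\ge2$, with inhomogeneous free boundary conditions, in the
spaces $B^s_{q,1}$ and $\dot B^s_{q,1}$ with $1<q<\infty$ and $-1+1/q<s<1/q$.
We give a short proof of the full theorem. The solution is built from the heat
semigroup and the Helmholtz projection of the whole space, together with one
scalar multiplier that acts only on harmonic functions. By the mean value
property, this multiplier is controlled by the same estimate as the heat kernel.
No resolvent estimate and no interpolation theorem is used. We also recover local
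and global well-posedness of the free boundary problem for the Navier--Stokes
equations in Lagrangian coordinates. The local result for large data is obtained
for all $d-1<q<2d$, including the critical index $s=-1+d/q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $d\ge2$ and $\HS=\{x=(x',x_d)\in\BR^d\mid x_d>0\}$. Suppose that an
incompressible fluid of viscosity $\mu>0$ initially fills $\HS$ with velocity
$a$, and that no stress acts on its surface. Its velocity $v$, its pressure $P$
and the region $\Omega(t)$ that it occupies satisfy
\[
\pd_tv+(v\cdot\nabla)v-\DV(\mu\BD(v)-P\BI)=0,\quad \dv v=0
\quad\text{in }\Omega(t),\qquad
(\mu\BD(v)-P\BI)n=0\quad\text{on }\pd\Omega(t),
\]
and $\Omega(t)$ moves with the flow. Here $\nabla v=(\pd_kv_j)_{j,k}$,
$\BD(v)=\nabla v+(\nabla v)^\top$, $\DV$ acts on rows, and $n$ is the outer
normal. Our subject is the linearized problem
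\begin{equation}\label{stokes}
\left\{\begin{aligned}
\pd_tu-\DV(\mu\BD(u)-p\BI)&=F&\quad&\text{in }\HS\times\BR_+,\\
\dv u&=\dv G&&\text{in }\HS\times\BR_+,\\
(\mu\BD(u)-p\BI)n_0&=H&&\text{on }\pd\HS\times\BR_+,\\
u|_{t=0}&=a&&\text{in }\HS,
\end{aligned}\right.
\end{equation}
where $n_0=-e_d$. The equations are required for almost every $t$, and the
boundary condition is an equality of traces.

\subsection{Problem reformulation}
For the Lagrangian velocity $u$ put
\[
K=K_u=\int_0^t\nabla u(r)\dd r,\qquad \BA=\adj(\BI+K),\qquad
\BD_u=(\nabla u)\BA+((\nabla u)\BA)^\top .
\]
In Lagrangian coordinates the free boundary problem on $(0,T)$ is
\begin{equation}\label{lagr}
\left\{\begin{aligned}
\pd_tu-\mu\DV(\BD_u\BA^\top)+\BA^\top\nabla p=0,\qquad \tr(\BA\nabla u)&=0
&\quad&\text{in }\HS\times(0,T),\\
(\mu\BD_u-p\BI)\BA^\top n_0&=0&&\text{on }\pd\HS\times(0,T),\\
u|_{t=0}&=a&&\text{in }\HS.
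\end{aligned}\right.
\end{equation}
The identities of Jacobi and Piola give
$\pd_t\det(\BI+K)=\tr(\BA\nabla u)=\dv(\BA u)$. So the second equation says that
$\det(\BI+K)=1$, and then $\BA=(\BI+K)^{-1}$. As in \cite{SW}, we multiply the
first and third equations by $\BI+K^\top$ to remove the pressure from the
nonlinear terms. Then \eqref{lagr} becomes \eqref{stokes} on $(0,T)$ with
\begin{equation}\label{nonlin}
\begin{gathered}
F=-K^\top\pd_tu+\mu(\BI+K^\top)\DV(\BD_u\BA^\top)-\mu\DV\BD(u),\\
G=(\BI-\BA)u,\qquad H=\mu\big(\BD(u)-(\BI+K^\top)\BD_u\BA^\top\big)n_0 .
\end{gathered}
\end{equation}
Since $K$ is a time integral of $\nabla u$, one wants estimates for
\eqref{stokes} that are $L_1$ in time.

\subsection{References overview}
For $L_p$-in-time estimates of \eqref{stokes} with $1<p<\infty$, see Shibata and
Shimizu \cite{SS} and Bothe, K\"ohne and Pr\"uss \cite{BKP}. The endpoint $p=1$
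has been reached in three ways. Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}
combine resolvent estimates with a homogeneous Da Prato--Grisvard theory, in
$\dot B^s_{q,1}$ with $s>0$. Ogawa and Shimizu \cite{OS} treat $-1+1/q<s\le0$
through almost orthogonality estimates between boundary potentials and a
space-time Littlewood--Paley decomposition. They also determine the regularity of
the trace of the pressure, which we do not discuss. Shibata and Watanabe
\cite{SW} cover $-1+1/q<s<1/q$ in both Besov scales. They estimate several
families of integral operators solving the resolvent problem, along with their
adjoints and their derivatives in the spectral parameter. These bounds are
transferred to Besov spaces by repeated interpolation, and the Laplace transform
is then inverted.

We prove the theorem of \cite{SW} directly in the time variable, from two
observations. First, if $b=(b',b_d)$ is a gradient, then $b-2(b',0)$ has no
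tangential stress. Because of this, one heat equation with reflected data meets
every condition in \eqref{stokes} except the one on the normal stress, and a
harmonic gradient remains at our disposal. The normal stress condition is a
scalar equation for this gradient, and it is solved by a multiplier
$\rho(-t\Delta')$ in the variables $x'$. Second, on harmonic functions
$\rho(-t\Delta')$ factors through the translation by $\sqrt t$ away from the
boundary, and that translation is a convolution with a smooth bump of width
$\sqrt t$. The $L_1$ estimate for $\rho(-t\Delta')$ therefore reduces to the one
for the heat kernel.

Several ingredients are known. Splitting a viscous surface wave into potential
and vortical parts goes back to Lamb \cite[\S349]{Lamb}, and Prosperetti
\cite{Pro} reduced the initial value problem for a standing wave to a scalar
integro-differential equation. A splitting into elliptic and parabolic problems,
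followed by the inversion of a boundary symbol, underlies the $L_p$ theory of
\cite{BKP}. Reflections were used for maximal $L_1$-regularity by Danchin and
Mucha \cite{DM}. Lemma~\ref{lem:smooth} is the usual dyadic estimate of the heat
flow \cite{BCD}, Lemma~\ref{lem:lift} adapts the usual right inverse of a trace
operator \cite[\S2.7.2]{T83}, and uniqueness by duality appears in \cite{SW} for
the resolvent problem. What we add is the use of the two observations above to
dispense with all estimates of Stokes resolvents and boundary kernels.

\subsection{Main results}
\begin{conv}
Throughout, $1<q<\infty$ and $-1+1/q<s<1/q$. In the \emph{inhomogeneous case},
$\CB=B^s_{q,1}(\BR^d)$ and $\gamma>0$. In the \emph{homogeneous case},
$\CB=\dot B^s_{q,1}(\BR^d)$ and $\gamma=0$. In both cases $X$ is the space of
restrictions of elements of $\CB$ to $\HS$, with the quotient norm. We use the
same symbols for spaces of scalar, vector and matrix functions.
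\end{conv}

Let $\BF$, $\BE$ and $\BH$ be the spaces of $X$-valued functions with the norms
\begin{gather*}
\|f\|_\BF=\int_0^\infty e^{-\gamma t}\|f(t)\|_X\dd t,\qquad
\|u\|_\BE=\|u(0)\|_X+\|(\pd_tu,\nabla^2u)\|_\BF,\\
\|H\|_\BH=[e^{-\gamma t}H]+\|e^{-\gamma t}(\nabla H,\gamma^{1/2}H)\|_{L_1(\BR,X)},
\qquad
[h]=\int_\BR\|h(\cdot+r)-h\|_{L_1(\BR,X)}\frac{\mathrm{d}r}{|r|^{3/2}}.
\end{gather*}
Here $u$ is locally absolutely continuous on $[0,\infty)$, $H$ is locally
integrable on $\BR$, and $[\,\cdot\,]$ is the seminorm of
$\dot W^{1/2}_1(\BR,X)$, as defined in \cite[\S2.2]{SW}.

\begin{thm}\label{thm:main}
Let $a\in X$, $F\in\BF$ and $H\in\BH$. Let $G\colon[0,\infty)\to X$ be locally
absolutely continuous, with $\pd_tG,\nabla\dv G\in\BF$ and $\dv(a-G(0))=0$.
Then \eqref{stokes} has exactly one solution with $u\in\BE$ and
$\nabla p\in\BF$. It satisfies
\begin{equation}\label{mainest}
\|u\|_\BE+\|\nabla p\|_\BF\le
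C\big(\|a\|_X+\|(F,\pd_tG,\nabla\dv G)\|_\BF+\|H\|_\BH\big),
\end{equation}
where $C=C(d,q,s,\mu,\gamma)$. In the inhomogeneous case, $\|u\|_\BE$ is
equivalent to the norm of $e^{-\gamma t}u$ in
$W^1_1(\BR_+,B^s_{q,1}(\HS))\cap L_1(\BR_+,B^{s+2}_{q,1}(\HS))$, and
\[
e^{-\gamma t}p\in L_1\big(\BR_+,B^{s+1}_{q,1}(\HS)+\widehat B^{s+1}_{q,1,0}(\HS)\big),
\qquad
\widehat B^{s+1}_{q,1,0}(\HS)=\{\psi\mid\nabla\psi\in X,\ \psi|_{\pd\HS}=0\}.
\]
\end{thm}

The two cases are the two maximal regularity theorems of \cite[\S1.5]{SW}.
For the application, let $\BE_T$ be defined like $\BE$, but on $(0,T)$ and
without weight.

\begin{thm}\label{thm:ns}
Let $d-1<q<2d$ and $-1+d/q\le s<1/q$, with $s=-1+d/q$ in the homogeneous case.
Let $a\in X$ with $\dv a=0$. Assume one of the following.
\begin{enumerate}
\item $\|a-a_*\|_X\le c$ and $T\le T(a_*)$, where $a_*\in X$ is any
divergence-free field.
\item The case is inhomogeneous, $T<\infty$, and $\|a\|_X\le c(T)$.
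\item The case is homogeneous, $T=\infty$, and $\|a\|_X\le c$.
\end{enumerate}
Here $c$, $c(T)$ and $T(a_*)$ are suitable positive numbers. Then \eqref{lagr}
has exactly one solution with $u\in\BE_T$ and $\nabla p\in L_1((0,T),X)$, and
\[
\|u\|_{\BE_T}+\|\nabla p\|_{L_1((0,T),X)}\le C\|a\|_X .
\]
The constant $C$ is independent of $a$ and $a_*$, and depends on $T$ only in
\textup{(2)}.
\end{thm}

\begin{rem}
Parts (2) and (3) are results of \cite[\S1.4]{SW}; see \cite{DHMT,OS} for earlier
cases of (3). Part (1) is stated in \cite{SW} for the inhomogeneous case with
$q\le d$ and $s>-1+d/q$.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:pre} lists the facts on Besov spaces that we quote, and
introduces two Helmholtz operators and the function $\rho$.
Sections~\ref{sec:whole} and~\ref{sec:half} contain the estimates.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:mr}, and
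Theorem~\ref{thm:ns} is deduced from it in Section~\ref{sec:ns}. The appendix
proves a routine lemma on traces.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Replacing $(u,p)(t)$ by $(u,p/\mu)(t/\mu)$ and $\gamma$ by $\gamma/\mu$, we may
assume that $\mu=1$. A prime refers to the first $d-1$ variables or components,
$\CF'$ is the Fourier transform in $x'$, and $A=|\xi'|$. The tangential and
normal stresses are
\[
\tau(u)=\pd_du'+\nabla'u_d,\qquad \sigma(u,p)=2\pd_du_d-p,
\]
so the boundary condition in \eqref{stokes} reads $\tau(u)=-H'$,
$\sigma(u,p)=-H_d$. We write $X^k$ for the space of functions whose derivatives
of order at most $k$ lie in $X$. The spaces $\BE(\BR^d)$ and $\BF(\BR^d)$ are
defined with $\CB$ in place of $X$. Integrating $\pd_tu$ gives
\begin{equation}\label{sup}
\sup_{t\ge0}e^{-\gamma t}\|u(t)\|_X+\gamma\|u\|_\BF\le2\|u\|_\BE .
\end{equation}

\subsection{Besov spaces}
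Fix $\chi\in C_0^\infty(\BR^d)$ with $\chi(\xi)=1$ for $|\xi|\le1$ and
$\chi(\xi)=0$ for $|\xi|\ge2$. For $j\in\mathbb Z$ put $S_j=\chi(2^{-j}D)$,
except that $S_j=0$ for $j<0$ in the inhomogeneous case. Put
$\Delta_j=S_{j+1}-S_j$. Then $\CB$ is the Banach space of tempered distributions
$f=\sum_j\Delta_jf$ with
$\|f\|_\CB=\sum_j2^{js}\|\Delta_jf\|_{L_q}<\infty$. Since $s<d/q$, in the
homogeneous case this is the usual realization of the space defined modulo
polynomials. The two versions of $\CB$ agree locally, and both are invariant
under affine changes of variables. Clearly
\begin{equation}\label{l1}
\sum_j\|\Delta_jf\|_\CB\le C\|f\|_\CB .
\end{equation}
Each nonzero block has its frequencies in an annulus $|\xi|\sim2^j$, apart from
the \emph{low block} $\Delta_{-1}$ of the inhomogeneous case.

Besides Bernstein's inequalities, the proof of Theorem~\ref{thm:main} uses the
following facts about these spaces; see \cite{T78,T83} and, for the homogeneous
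case, \cite{BCD,DM,Gau}.
\begin{itemize}
\item[(B1)] The indicator function of $\HS$ is a pointwise multiplier of $\CB$.
No nonzero element of $\CB$ is supported in $\pd\HS$, and $C_0^\infty(\HS)$ is
dense in $X$. In particular, the zero, even and odd extensions $f^0$, $f^e$,
$f^o$ are bounded from $X$ to $\CB$.
\item[(B2)] (Mikhlin) If $|\pd^\alpha k(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ on
$\BR^n\setminus\{0\}$ for all $\alpha$, then $k(rD)$ is bounded on $L_q(\BR^n)$,
uniformly in $r>0$. For $n=d$ or $n=d-1$, it is therefore bounded on $\CB$, block
by block. For $n=d-1$ it acts only on $x'$, so it is also bounded on $X$.
\item[(B3)] $B^{s+k}_{q,1}(\BR^d)$ consists of the functions whose derivatives of
order at most $k$ lie in $B^s_{q,1}(\BR^d)$. The trace is bounded from
$B^{s+1}_{q,1}(\BR^d)$ to $L_q(\BR^{d-1})$.
\item[(B4)] Let $\CB_\sharp$ and $X_\sharp$ be the spaces with the indices
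$(q',-s)$, $q'=q/(q-1)$, which are again admissible. The pairing $(f,g)=\int fg$
extends continuously to $\CB\times\CB_\sharp$, and hence to $X\times X_\sharp$.
\end{itemize}

Fix $\kappa\in C_0^\infty(\HS)$ with integral $1$ and put
$J_\varepsilon f=\int\kappa(y)f(\cdot+\varepsilon y)\dd y$. This mollifier
commutes with derivatives, maps $X$ into every $X^k$, and tends strongly to the
identity on $X$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:trace}
\begin{enumerate}
\item If $f,\nabla^2f\in X$, then
$\|\nabla f\|_X\le C\|f\|_X^{1/2}\|\nabla^2f\|_X^{1/2}$.
\item A distribution $f$ on $\HS$ with $\nabla f\in X$ has a trace in
$L_{q,\mathrm{loc}}$, and
\begin{equation}\label{jump}
\nabla(f^0)=(\nabla f)^0+e_d\,f|_{\pd\HS}\otimes\delta(x_d).
\end{equation}
The trace is continuous on $X^1$. It vanishes if $f$ is the restriction of an odd
function with gradient in $\CB$.
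\item There is an extension operator $E$ with
$\|\nabla^kEf\|_\CB\le C\|\nabla^kf\|_X$ for $f\in X^k$, $k=0,1,2$. In the
inhomogeneous case, $X^k=B^{s+k}_{q,1}(\HS)$ for these $k$.
\end{enumerate}
\end{lem}

\subsection{Two Helmholtz decompositions}
Let $\BQ=\nabla\Delta^{-1}\dv$, which is bounded on $\CB$ by (B2). For a vector
field $f\in X$ put $f^N=((f')^e,f_d^o)$ and $f^D=((f')^o,f_d^e)$, and define
\[
Q_Nf=(\BQ f^N)|_{\HS},\qquad Q_Df=(\BQ f^D)|_{\HS},\qquad R=Q_N-Q_D .
\]
These operators are bounded on $X$ and on $L_2(\HS)$. Both $\BQ$ and the heat
semigroup preserve the two symmetry types.

\begin{lem}\label{lem:helm}
Let $f\in X$.
\begin{enumerate}
\item $Q_Nf$ and $Q_Df$ are gradients with divergence $\dv f$. Hence $Rf$ is the
gradient of a harmonic function.
\item If $\dv f=0$, then $Q_Df=0$. If $\nabla\dv f\in X$, then
$\|\nabla^2Q_Df\|_X\le C\|\nabla\dv f\|_X$.
\item If $\nabla\psi\in X$, then $Q_N\nabla\psi=\nabla\psi$. Moreover,
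$R\nabla\psi=0$ if and only if $\psi|_{\pd\HS}$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear from the definition of $\BQ$.

(2) By \eqref{jump}, $\dv(J_\varepsilon f)^D=(J_\varepsilon\dv f)^o$. If
$\dv f=0$, the limit $\varepsilon\to0$ gives $\dv f^D=0$, so $Q_Df=0$. If
$\nabla\dv f\in X$, it gives $\pd_j\dv f^D=(\pd_j\dv f)^o$ for $j<d$. Thus (B2)
bounds $\pd_j\nabla b$ for $j<d$, where $b=Q_Df$. The remaining derivatives are
$\pd_d^2b'=\nabla'\pd_db_d$ and $\pd_d^2b_d=\pd_d\dv f-\pd_d\nabla'\cdot b'$.

(3) By \eqref{jump}, $(\nabla\psi)^N=\nabla\psi^e$, and $\BQ$ fixes gradients.
If the trace of $\psi$ is a constant $c$, then also
$(\nabla\psi)^D=\nabla(\psi-c)^o$, so $R\nabla\psi=0$. Conversely, if
$R\nabla\psi=0$, then $\nabla\psi=Q_D\nabla\psi$. By symmetry the field
$\BQ(\nabla\psi)^D$ has an odd potential, and this potential has trace zero.
\end{proof}

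The field $f^N-f^D$ vanishes for $x_d>0$ and equals $2(f',-f_d)(x',-x_d)$ for
$x_d<0$. After applying $\CF'$, the kernel of $\Delta^{-1}$ is
$-e^{-A|x_d|}/(2A)$. For $f\in L_2(\HS)$ this gives
\begin{equation}\label{R}
\CF'[Rf]=(i\xi',-A)e^{-Ax_d}c_f(\xi'),\qquad
c_f=-\int_0^\infty e^{-Ay}\Big(\frac{i\xi'}{A}\cdot\CF'f'+\CF'f_d\Big)(\xi',y)\dd y .
\end{equation}
If $f\in L_2(\HS)$ is a gradient, then $\CF'f=(i\xi'\theta,\pd_d\theta)$ with a
unique $\theta(\xi',\cdot)\in W^1_2(\BR_+)$ for almost every $\xi'$. We call
$\theta$ the potential of $\CF'f$. The integrand in \eqref{R} is then
$\pd_y(e^{-Ay}\theta)$, so
\begin{equation}\label{Rgrad}
c_f(\xi')=\theta(\xi',0).
\end{equation}

\subsection{Estimate of a scalar multiplier}
For $\lambda\in\mathbb C\setminus(-\infty,-1]$ put
\[
m(\lambda)=\lambda+4-\frac{4}{1+\sqrt{1+\lambda}} .
\]

\begin{lem}\label{lem:rho}
There is a bounded Lipschitz function $\rho$ on $[0,\infty)$, smooth for $t>0$,
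with $\rho(0)=1$ and Laplace transform $1/m$. The symbols
$k_0(\xi')=e^{A}\rho(A^2)$ and $k_1(\xi')=e^{A}\rho'(A^2)$ satisfy the hypothesis
of \textup{(B2)}.
\end{lem}

\begin{proof}
We have $|m(\lambda)-\lambda|\le8$ everywhere. If $\RE\lambda\ge0$, then
$\RE\sqrt{1+\lambda}\ge1$, so $\RE m(\lambda)\ge2$. By compactness there is
$\delta>0$ such that $|m(\lambda)|\ge c(1+|\lambda|)$ in the sector
$|\arg(\lambda+\delta)|\le\pi/2+\delta$. In this sector $g_0=1/m$ and
$g_1=\lambda/m-1$ are holomorphic and bounded by $C|\lambda+\delta|^{-1}$.
Hence $g_\ell$ is the Laplace transform of
$\rho_\ell(t)=(2\pi i)^{-1}\int_\Gamma e^{\lambda t}g_\ell(\lambda)\dd\lambda$,
where $\Gamma$ follows the boundary of the sector and passes to the right of its
vertex. Differentiating under the integral, and then letting $\Gamma$ pass the
vertex on an arc of radius $1/t$, we get
\[
|\rho_\ell^{(n)}(t)|\le C_n(1+t^{-n})e^{-\delta t}\qquad(n\ge0,\ \ell=0,1).
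\]
Also $\rho_0(t)=1+\int_0^t\rho_1$, since both sides have Laplace transform $1/m$.
Take $\rho=\rho_0$. The bounds on $k_0$ and $k_1$ follow from the chain rule,
because $e^{-\delta A^2}$ absorbs $e^A$ and all powers of $A$ at infinity.
\end{proof}

\section{Estimates in the whole space}\label{sec:whole}

\begin{lem}\label{lem:smooth}
Let $\phi$ be a Schwartz function and $\phi_r=r^{-d}\phi(\cdot/r)$. Then
\[
\int_0^\infty e^{-\gamma t}\|\nabla^2\phi_{\sqrt t}*f\|_\CB\dd t\le C\|f\|_\CB .
\]
\end{lem}

\begin{proof}
If $\beta\in C_0^\infty(\BR^d\setminus\{0\})$, then each derivative of
$\beta(\xi)\widehat\phi(\sqrt t\,\xi)$ in $\xi$ is $O((1+t)^{-2})$. So the
inverse Fourier transform of this function has $L_1$ norm $O((1+t)^{-2})$. By
scaling and Young's inequality,
\[
\|\nabla^2\phi_{\sqrt t}*\Delta_jf\|_{L_q}\le C4^j(1+4^jt)^{-2}\|\Delta_jf\|_{L_q}
\]
for every annular block. For the low block the left side is at most
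$C\|\Delta_{-1}f\|_{L_q}$, and in that case $\gamma>0$. Multiply by
$2^{js}e^{-\gamma t}$, integrate in $t$, and sum over $j$.
\end{proof}

We use Duhamel's principle in the following form. If $a\mapsto U(\cdot)a$ is a
bounded linear map from $X$ to $\BE$, then
\begin{equation}\label{duhamel}
b(t)=U(t)a+\int_0^tU(t-r)f(r)\dd r\qquad\text{satisfies}\qquad
\|b\|_\BE\le C(\|a\|_X+\|f\|_\BF).
\end{equation}
This follows from Fubini's theorem, since the time derivative of the integral is
$U(0)f(t)+\int_0^t(\pd_tU)(t-r)f(r)\dd r$. The same holds on $\BR^d$.
Lemma~\ref{lem:smooth} with a Gaussian $\phi$ allows us to take
$U(t)=e^{t\Delta}$. Thus the Duhamel solution of $(\pd_t-\Delta)w=f$ on $\BR^d$
satisfies
\begin{equation}\label{heat}
\|w\|_{\BE(\BR^d)}\le C\big(\|w(0)\|_\CB+\|f\|_{\BF(\BR^d)}\big).
\end{equation}

\section{Estimates in the half-space}\label{sec:half}

\subsection{Harmonic gradients}
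From now on $U(t)=\rho(-t\Delta')R$. That is, for $f\in C_0^\infty(\HS)$,
\[
\CF'[U(t)f]=\rho(tA^2)\CF'[Rf].
\]

\begin{prop}\label{prop:U}
The map $f\mapsto U(\cdot)f$ extends to a bounded operator from $X$ to $\BE$.
Each $U(t)f$ is a divergence-free gradient, and $U(0)=R$.
\end{prop}

\begin{proof}
Let $f\in C_0^\infty(\HS)$, $h=Rf$ and $h_t=h(\cdot+\sqrt t\,e_d)$. By \eqref{R},
$\CF'h_t=e^{-\sqrt tA}\CF'h$. Hence
\[
\nabla^2U(t)f=k_0(\sqrt tD')\nabla^2h_t,\qquad
\pd_tU(t)f=-k_1(\sqrt tD')\Delta'h_t .
\]
Let $\phi$ be smooth and radial, with support in the unit ball and integral $1$.
Since $h$ is harmonic in $\HS$, the mean value property gives
\[
h_t(x)=(\phi_{\sqrt t}*h^0)(x+\sqrt t\,e_d)\qquad(x\in\HS).
\]
By Lemma~\ref{lem:rho}, (B2) and Lemma~\ref{lem:smooth},
\[
\|(\pd_t,\nabla^2)U(\cdot)f\|_\BF
\le C\int_0^\infty e^{-\gamma t}\|\nabla^2\phi_{\sqrt t}*h^0\|_\CB\dd t
\le C\|f\|_X .
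\]
In particular $U(t)f$ converges in $X$ as $t\to0$. The limit is $h$, because
$\rho(0)=1$ gives $U(t)f\to h$ in $L_2$. Finally, $U(t)f$ is curl-free and
divergence-free because $h$ is. The proposition follows by density.
\end{proof}

\subsection{Extension of the boundary data}

\begin{lem}\label{lem:lift}
For each $H\in\BH$ there is $Z\in\BE$ with $\pd_dZ=H$ on $\pd\HS\times\BR_+$ and
$\|Z\|_\BE\le C\|H\|_\BH$.
\end{lem}

\begin{proof}
Put $h=(e^{-\gamma t}H)^e$. In this proof $\|\cdot\|$ is the norm of
$L_1(\BR,\CB)$ or $L_1(\BR,X)$. Let $P_j$ be convolution in $t$ with
$4^j\zeta(4^jt)$, where $\zeta\in C_0^\infty(-1,1)$ has integral $1$. Put
\[
\omega_j=4^j\int_{|r|\le4^{-j}}\|h(\cdot+r)-h\|\dd r,\qquad
\varepsilon_j=2^j(\omega_j+\|\Delta_jh\|).
\]
Fubini's theorem, Bernstein's inequality and \eqref{l1} give
$\sum_j\varepsilon_j\le C\|H\|_\BH$. Since $\int\zeta=1$ and $\int\zeta'=0$, we
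have $\|P_jh-h\|+4^{-j}\|\pd_tP_jh\|\le C\omega_j$. Also
$\omega_{j+1}\le4\omega_j$. Therefore the functions
\[
h_j=P_{j+1}S_{j+1}h-P_jS_jh=(P_{j+1}-P_j)S_{j+1}h+P_j\Delta_jh
\]
satisfy $\|\pd_th_j\|\le C2^j\varepsilon_j$ and
$\|\nabla^kh_j\|\le C2^{(k-1)j}\varepsilon_j$ for $k=0,1,2$.

A smooth function $\beta(x_d)$ on $[0,\infty)$ that vanishes at infinity equals
$-\int_0^\infty\beta'(y)1_{\{x_d<y\}}\dd y$. By (B1), it is a multiplier of $X$
of norm at most $C\|\beta'\|_{L_1}$. So the $k$th derivative of
$x_de^{-2^jx_d}$ has multiplier norm at most $C2^{(k-1)j}$, and
$Z_j=x_de^{-2^jx_d}h_j$ satisfies
\[
4^j\|Z_j\|+\|\pd_tZ_j\|+\|\nabla^2Z_j\|\le C\varepsilon_j,\qquad
\pd_dZ_j=h_j\quad\text{on }\pd\HS .
\]
Moreover $\|Z_j(0)\|_X\le\|\pd_tZ_j\|$, and $Z_j=0$ for $j<-1$ if $\gamma>0$.
Thus $Z=e^{\gamma t}\sum_jZ_j$ converges in $\BE$ and obeys the stated bound.

By Lemma~\ref{lem:trace} we may take traces term by term, so it remains to show
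that $\sum_jh_j=h$ in $L_{1,\mathrm{loc}}(\BR,X^1)$. The sum telescopes, and
$P_jS_jh\to h$ as $j\to\infty$. We need $P_jS_jh\to0$ as $j\to-\infty$, which is
trivial in the inhomogeneous case. In the homogeneous case,
\[
\sup_t\|(P_{j+1}-P_j)h(t)\|_\CB\le\|\pd_t(P_{j+1}-P_j)h\|\le C2^j\varepsilon_j .
\]
So $P_jh$ converges in $L_{1,\mathrm{loc}}(\BR,\CB)$ as $j\to-\infty$, while
$S_j$ and $\nabla S_j$ tend to zero strongly on $\CB$.
\end{proof}

\section{Maximal $L_1$-regularity in the half-space}\label{sec:mr}

\subsection{The tangential stress}
Let $a\in X$ and $F\in\BF$. Let $Z\in\BE$ have $d-1$ components, and let
$b\in\BE$ be a gradient at each time. Put $z=(Z-2b',0)$, and let $w$ be the
Duhamel solution on $\BR^d$ of
\[
(\pd_t-\Delta)w=\big(F-(\pd_t-\Delta)z\big)^N,\qquad w(0)=(a-z(0))^N .
\]
Define
\begin{equation}\label{S}
W=z+w|_{\HS},\qquad u=W-Q_NW+b,\qquad
\nabla p=\nabla\dv b-(\pd_t-\Delta)(b-Q_NW).
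\end{equation}
The last expression is curl-free, so it determines $p(t)$ up to a constant. We
write $(u,\nabla p)=\Sol(a,F,Z,b)$.

\begin{prop}\label{prop:tan}
The linear map $\Sol$ satisfies
$\|u\|_\BE+\|\nabla p\|_\BF\le C(\|a\|_X+\|F\|_\BF+\|Z\|_\BE+\|b\|_\BE)$, and
\begin{gather*}
\pd_tu-\DV(\BD(u)-p\BI)=F,\qquad \dv u=\dv b,\qquad u(0)=a-Q_Na+b(0),\\
\tau(u)=\pd_dZ\quad\text{on }\pd\HS .
\end{gather*}
\end{prop}

\begin{proof}
By \eqref{heat}, $w\in\BE(\BR^d)$, and by symmetry $W^N=z^N+w$. Since $z_d=0$, we
have $\dv W^N=(\dv z)^e+\dv w$, whose gradient lies in $\BF(\BR^d)$ by
\eqref{jump}. So (B2) gives $\BQ W^N\in\BE(\BR^d)$, and the estimate follows.

The three equations in the first line follow from $(\pd_t-\Delta)W=F$,
$W(0)=a$ and Lemma~\ref{lem:helm}(1). Now let $v$ be $w$ or $\BQ W^N$. Then $v_d$,
$\nabla'v_d$ and $\pd_dv'$ are odd and have gradients in $\CB$, so their traces
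vanish. Hence, on $\pd\HS$,
\begin{equation}\label{bc}
\pd_dW'=\pd_dz',\qquad (Q_NW)_d=0,\qquad \tau(u)=\tau(z)+\tau(b).
\end{equation}
Finally, $\tau(z)=\pd_dZ-2\pd_db'$, and $\tau(b)=2\pd_db'$ because $b$ is a
gradient.
\end{proof}

\subsection{The normal stress}

\begin{prop}\label{prop:normal}
For $a\in X$ and $f\in\BF$, let $b(t)=U(t)a+\int_0^tU(t-r)f(r)\dd r$ and
$(u,\nabla p)=\Sol(0,0,0,b)$. Then $R\nabla\sigma(u,p)=Rf$.
\end{prop}

\begin{proof}
By \eqref{duhamel} and Propositions~\ref{prop:U} and~\ref{prop:tan}, both sides
are bounded linear maps of $(a,f)\in X\times\BF$ into $\BF$. So we may assume
that $a\in C_0^\infty(\HS)$ and $f\in C_0^\infty(\HS\times\BR_+)$. For such data
our formulas do not depend on the function space, and we may use the estimates
with $(q,s,\gamma)=(2,0,1)$. Since $B^0_{2,1}\subset L_2$, the Laplace transforms
at $\lambda>1$ of $b$, $W$ and $Q_NW$ lie in $W^2_2(\HS)$, and that of $\nabla p$
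lies in $L_2(\HS)$.

A tilde denotes the Laplace transform in $t$, combined with $\CF'$ for functions
of $x$. Put $B=\sqrt{\lambda+A^2}$. By \eqref{R} and Lemma~\ref{lem:rho}, $\wt b$
has the potential $\eta e^{-Ax_d}$, where
\begin{equation}\label{eta}
A^2m(\lambda/A^2)\,\eta=\Big(\lambda+4A^2-\frac{4A^3}{A+B}\Big)\eta=c_a+\wt{c_f}.
\end{equation}
We have $W_d=0$, because the data for $w_d$ vanish. By \eqref{bc}, $\wt W'$
solves $(B^2-\pd_d^2)\wt W'=0$ with $\pd_d\wt W'=2i\xi'A\eta$ at $x_d=0$. The
potential $\theta$ of $\wt{Q_NW}$ solves $(\pd_d^2-A^2)\theta=i\xi'\cdot\wt W'$
with $\pd_d\theta=0$ at $x_d=0$. The square integrable solutions are
\[
\wt W'=-\frac{2i\xi'A\eta}{B}e^{-Bx_d},\qquad
\theta=\frac{2A^3\eta}{\lambda}\Big(\frac{e^{-Bx_d}}{B}-\frac{e^{-Ax_d}}{A}\Big).
\]
Since $b(0)=Ra$ and $W(0)=0$, formula \eqref{S} shows that $\wt{\nabla p}$ has
the potential
\[
\wt p=-(\lambda\eta-c_a)e^{-Ax_d}+(B^2-\pd_d^2)\theta
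=\big(c_a-(\lambda+2A^2)\eta\big)e^{-Ax_d}.
\]
At $x_d=0$ we also have
$\pd_d\wt u_d=A^2\eta-\pd_d^2\theta=A^2\eta-2A^3\eta/(A+B)$. By \eqref{eta},
\[
(2\pd_d\wt u_d-\wt p\,)|_{x_d=0}
=\Big(\lambda+4A^2-\frac{4A^3}{A+B}\Big)\eta-c_a=\wt{c_f}.
\]
By \eqref{R} and \eqref{Rgrad}, $R\nabla\sigma(u,p)$ and $Rf$ have the same
Laplace transform, so they are equal.
\end{proof}

\begin{rem}
Multiplied by $A+B$, the symbol in \eqref{eta} is the Lopatinskii determinant
$B^3+AB^2+3A^2B-A^3$ of \cite{SS,SW}. Lemma~\ref{lem:rho} is the only place where
we estimate it.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}: existence of solutions}
Lemma~\ref{lem:lift} gives $Z\in\BE$ with $\pd_dZ=-H'$ on the boundary. By
Lemma~\ref{lem:helm}(2), $Q_DG(0)=Q_Da$ and
\[
\|Q_DG\|_\BE\le C\big(\|a\|_X+\|(\pd_tG,\nabla\dv G)\|_\BF\big).
\]
Define successively
\begin{align*}
(u_1,\nabla p_1)&=\Sol(a,F,Z,Q_DG),&
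f&=-\nabla\big(\sigma(u_1,p_1)+H_d\big),\\
b(t)&=U(t)a+\int_0^tU(t-r)f(r)\dd r,&
(u_2,\nabla p_2)&=\Sol(0,0,0,b),
\end{align*}
and put $u=u_1+u_2$, $p=p_1+p_2$. Every step is bounded, so \eqref{mainest}
holds. Since $\dv b=0$, Proposition~\ref{prop:tan} gives the first two equations
of \eqref{stokes} and the condition $\tau(u)=-H'$. It also gives
\[
u(0)=(a-Q_Na+Q_Da)+Ra=a .
\]
By Proposition~\ref{prop:normal}, $R\nabla(\sigma(u,p)+H_d)=-Rf+Rf=0$. By
Lemma~\ref{lem:helm}(3), the trace of $\sigma(u,p)+H_d$ is constant for almost
every $t$. We choose the free constant in $p(t)$ to make it zero. Then $(u,p)$
solves \eqref{stokes}.

In the inhomogeneous case, the equivalence of norms follows from \eqref{sup} and
Lemma~\ref{lem:trace}. The claim about the pressure follows from
$p=(2\pd_du_d+H_d)-(\sigma(u,p)+H_d)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: uniqueness of solutions}
\label{sec:unique}
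We prove uniqueness on every finite interval. Let $u\in\BE_T$ and
$\nabla p\in L_1((0,T),X)$ solve \eqref{stokes} with $F=G=H=0$. We claim that,
for almost every $t$,
\begin{equation}\label{green}
(\pd_tu,v)=-\tfrac12(\BD(u),\BD(v))\qquad
\text{for all }v\in X_\sharp^1\text{ with }\dv v=0 .
\end{equation}
Write $\pd_tu=\DV Y+\nabla\sigma$, where $Y=\BD(u)-2\pd_du_d\,\BI$ and
$\sigma=\sigma(u,p)$. Both $\sigma$ and the last column of $Y$ have trace zero.
The operator $Q_D$ is symmetric, since $(Q_Df,g)=\frac12(\BQ f^D,g^D)$. So
Lemma~\ref{lem:helm} gives
$(\nabla\sigma,v)=(Q_D\nabla\sigma,v)=(\nabla\sigma,Q_Dv)=0$. By \eqref{jump},
\[
(\DV Y,v)=(\DV(Y^0),v^e)=-(Y^0,\nabla v^e)=-(Y,\nabla v)=-\tfrac12(\BD(u),\BD(v)).
\]
This proves \eqref{green}.

Suppose now that $u(0)=0$, and let $\varphi\in C_0^\infty(\HS)$. The existence
part, applied in $X_\sharp$, gives a solution $v$ with $F=G=H=0$ and
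$v(0)=\varphi-Q_D\varphi$. Let $0<t_0<T$. The function
$t\mapsto(u(t),v(t_0-t))$ is absolutely continuous on $[0,t_0]$. Its derivative
vanishes, by \eqref{green} for $u$ and for $v$. Since $Q_Du=0$, we obtain
\[
(u(t_0),\varphi)=(u(t_0),v(0))=(u(0),v(t_0))=0 .
\]
Thus $u=0$. Then $\nabla p=0$ and $p|_{\pd\HS}=0$, so $p=0$. \qed

\section{Nonlinear well-posedness}\label{sec:ns}

Let $q$ and $s$ be as in Theorem~\ref{thm:ns}, and take $\gamma=1$ in the
inhomogeneous case. Let $0<T\le T_0$, where $T_0$ equals $1$, $T$ and $\infty$ in
parts (1), (2) and (3), respectively. Constants may depend on $T_0$, but not
otherwise on $T$. In this section $\|\cdot\|$ is the norm of $L_1((0,T),X)$.

\subsection{Nonlinearity}
We quote the standard product law \cite{AP,BCD}. If
$-\min(d/q,d/q')<s<d/q$, then $B^{d/q}_{q,1}(\BR^d)$ acts boundedly on
$B^s_{q,1}(\BR^d)$ by multiplication, and the same holds for the homogeneous
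spaces. The condition on $s$ is satisfied, because $q<2d$ gives
$s\ge-1+d/q>-d/q$. By Lemma~\ref{lem:trace}(3) we obtain
\begin{equation}\label{prod}
\|fg\|_X\le C(\|\nabla f\|_X+\gamma\|f\|_X)\|g\|_X\qquad(f\in X^1,\ g\in X).
\end{equation}
Together with the mollifier $J_\varepsilon$, this justifies the Leibniz rule and
the identities of Jacobi and Piola for $u\in\BE_T$.

Put $|f|_1=\|\nabla f\|_X+T^{-1/2}\|f\|_X$. Let $\BM$ be the space of locally
absolutely continuous functions $M\colon[0,T)\to X^1$ with $M(0)=0$ and
$\|M\|_\BM=\int_0^T|\pd_tM|_1\dd t<\infty$. We have
$\sup_t|M|_1\le\|M\|_\BM$, so \eqref{prod} gives
$\|M_1M_2\|_\BM\le C\|M_1\|_\BM\|M_2\|_\BM$. To allow large data, we measure
smallness by the seminorm
\[
\nu_T(v)=\inf\big\{\|v-\varphi\|_{\BE_T}+(T^{1/2}+T)\|\varphi\|_{X^2}
\bigm|\varphi\in C_0^\infty(\HS)\big\},
\]
where $\varphi$ is independent of time, and $\varphi=0$ if $T=\infty$. Clearly
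$\nu_T(v)\le\|v\|_{\BE_T}$. For fixed $v$, approximating $v(0)$ by $\varphi$
shows that $\nu_T(v)\to0$ as $T\to0$.

\begin{lem}\label{lem:bil}
For $M\in\BM$ and $v\in\BE_T$ we have $\|K_v\|_\BM\le C\nu_T(v)$ and
\[
\big\|\big(M\pd_tv,\,M\nabla^2v,\,\nabla(M\nabla v),\,\pd_t(Mv)\big)\big\|
+\|1_{(0,T)}M\nabla v\|_\BH\le C\|M\|_\BM\,\nu_T(v).
\]
\end{lem}

\begin{proof}
Write $v=w+\varphi$. Lemma~\ref{lem:trace}(1) and the Cauchy--Schwarz inequality
give $T^{-1/2}\|\nabla w\|\le C\|w\|_{\BE_T}$. Hence
$\|\pd_tv\|+\int_0^T|\nabla v|_1\dd t\le C\nu_T(v)$, which bounds $K_v$. If $h$
vanishes for $t<0$, then
$[e^{-t}h]=[e^{-|t|}h]\le[h]+C\|h\|_{L_1(\BR,X)}$. So \eqref{prod} bounds every
term except $\|(\pd_tM)v\|$ and $[1_{(0,T)}M\nabla v]$.

For the first of these, \eqref{prod} gives
$\|(\pd_tM)w\|\le C\|M\|_\BM\|w\|_{\BE_T}$ and
\[
\|(\pd_tM)\varphi\|\le C\|\varphi\|_{X^1}\|\pd_tM\|
\le CT^{1/2}\|\varphi\|_{X^1}\|M\|_\BM .
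\]
For the second, let $h\in W^1_1((0,T),X)$ with $h(0)=0$, and extend it by zero.
Then $\|h(\cdot+r)-h\|_{L_1(\BR,X)}\le2\min(\|h\|,|r|\,\|\pd_th\|)$, so
\[
[h]\le C\|h\|^{1/2}\|\pd_th\|^{1/2}.
\]
For $h=M\nabla\varphi$ the right side is at most
$CT^{1/2}\|M\|_\BM\|\varphi\|_{X^1}$. Now let $w_j=\Delta_jEw$, and let
$\alpha_j$ be its norm in $\BE_T(\BR^d)$. For $h=M\nabla w_j$, Bernstein's
inequalities give $\|h\|\le C2^{-j}\alpha_j\|M\|_\BM$ and
$\|\pd_th\|\le C2^j\alpha_j\|M\|_\BM$; for the low block we use $T_0<\infty$.
Hence $[h]\le C\alpha_j\|M\|_\BM$, and $\sum_j\alpha_j\le C\|w\|_{\BE_T}$ by
\eqref{l1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ns}}
Given $u\in\BE_T$, form the data \eqref{nonlin}. Their entries are finite sums of
terms of the following types, where $M$ is a polynomial in the entries of $K_u$
without constant term:
\[
F:\ K_u\pd_tu,\ K_u\nabla^2u,\ \nabla(M\nabla u),\ K_u\nabla(M\nabla u);\qquad
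G:\ Mu;\qquad \dv G,\ H:\ M\nabla u .
\]
For $\dv G$ this is the Piola identity. Extend $F$ and $H$ by zero. If
$T<\infty$, reflect $G$ about $t=T$ and extend it by zero beyond $2T$; no jump
arises, since $G(0)=0$. Let $\Lambda(u)\in\BE_T$ be the velocity that
Theorem~\ref{thm:main} assigns to these data and the initial value zero. Then
$\Lambda(0)=0$. By Lemma~\ref{lem:bil} and the algebra property of $\BM$,
\begin{equation}\label{lip}
\|\Lambda(u)-\Lambda(\bar u)\|_{\BE_T}
\le C_0\big(\nu_T(u)+\nu_T(\bar u)\big)\nu_T(u-\bar u)
\qquad\text{if }\nu_T(u),\nu_T(\bar u)\le1 .
\end{equation}
The pressure gradients obey the same bound.

Let $u_a$ be the solution of \eqref{stokes} with initial value $a$ and $F=G=H=0$.
Then \eqref{lagr} is equivalent to $u=u_a+\Lambda(u)$. Fix
$0<\varepsilon\le1/4$ with $12C_0\varepsilon<1$. In each part of the theorem we
can ensure that $\nu_T(u_a)\le\varepsilon$. In (2) and (3) this holds because
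$\nu_T(u_a)\le C\|a\|_X$. In (1) it holds because
$\nu_T(u_a)\le\nu_T(u_{a_*})+C\|a-a_*\|_X$ and $\nu_T(u_{a_*})\to0$ as $T\to0$.
By \eqref{lip}, $v\mapsto\Lambda(u_a+v)$ is a contraction of the ball
$\|v\|_{\BE_T}\le\nu_T(u_a)$. Its fixed point gives a solution $u=u_a+v$ that
satisfies the stated estimate and $\nu_T(u)\le2\varepsilon$.

Let $\bar u\in\BE_T$ be any solution. The function
$y(t)=\|\bar u-u\|_{\BE_t}$ is continuous and tends to $0$ as $t\to0$. Suppose
that $y(t)\le\varepsilon$. Extend $(\bar u-u)|_{(0,t)}$ as we extended $G$, to a
function $w$ with $\|w\|_{\BE_T}\le2y(t)$. By the uniqueness proved in
Section~\ref{sec:unique}, $\bar u-u=\Lambda(u+w)-\Lambda(u)$ on $(0,t)$. So
\eqref{lip} gives $y(t)\le12C_0\varepsilon\,y(t)$, that is, $y(t)=0$. By
continuity $y\equiv0$. The pressure is determined by $u$. \qed

\appendix
\section{Technical tools}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
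(1) For $r>0$, the translation $f\mapsto f(\cdot+re_k)$ is a contraction on $X$.
Take norms in Taylor's formula
\[
r\pd_kf=f(\cdot+re_k)-f-\int_0^r(r-y)\,\pd_k^2f(\cdot+ye_k)\dd y
\]
and optimize in $r$.

(2) The statement is local, so we may work with inhomogeneous spaces. The
function $f(\cdot+e_d)$ is defined for $x_d>-1$. It lies locally in
$B^{s+1}_{q,1}$ there, because its gradient lies locally in $B^s_{q,1}$. Also
\[
f-f(\cdot+e_d)=-\int_0^1\pd_df(\cdot+ye_d)\dd y\in X .
\]
After multiplying by a cut-off function, we may therefore assume that $f\in X^1$.
The functions $J_\varepsilon f$ are smooth up to the boundary, so they satisfy
\eqref{jump}, and they converge to $f$ in $X^1$. By (B1) and (B3), their even
extensions converge to $f^e$ in $B^{s+1}_{q,1}(\BR^d)$, with norms at most
$C\|f\|_{X^1}$. Hence their traces converge in $L_q$, and \eqref{jump} passes to
the limit. The trace on $B^{s+1}_{q,1}(\BR^d)$ is invariant under reflection in
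$x_d$, so it vanishes on odd functions.

(3) For $x_d<0$ put $Ef(x)=-3f(x',-x_d)+4f(x',-x_d/2)$. If $f\in X^1$, the traces
of $Ef$ from the two sides agree. If $f\in X^2$, so do those of its first
derivatives. The bounds now follow from \eqref{jump} and (B1), and the last claim
follows from (B3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
H. Abidi and M. Paicu, \emph{Existence globale pour un fluide inhomog\`ene},
Ann. Inst. Fourier \textbf{57} (2007), 883--917.

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear
Partial Differential Equations}, Springer, 2011.

\bibitem{BKP}
D. Bothe, M. K\"ohne and J. Pr\"uss, \emph{On a class of energy preserving
boundary conditions for incompressible Newtonian flows}, SIAM J. Math. Anal.
\textbf{45} (2013), 3768--3822.

\bibitem{DHMT}
R. Danchin, M. Hieber, P. B. Mucha and P. Tolksdorf, \emph{Free boundary problems
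via Da Prato--Grisvard theory}, arXiv:2011.07918.

\bibitem{DM}
R. Danchin and P. B. Mucha, \emph{A critical functional framework for the
inhomogeneous Navier--Stokes equations in the half-space}, J. Funct. Anal.
\textbf{256} (2009), 881--927.

\bibitem{Gau}
A. Gaudin, \emph{On homogeneous Sobolev and Besov spaces on the whole and the
half space}, Tunis. J. Math. \textbf{6} (2024), 343--404.

\bibitem{Lamb}
H. Lamb, \emph{Hydrodynamics}, 6th ed., Cambridge University Press, 1932.

\bibitem{OS}
T. Ogawa and S. Shimizu, \emph{Maximal $L^1$-regularity and free boundary
problems for the incompressible Navier--Stokes equations in critical spaces},
J. Math. Soc. Japan \textbf{76} (2024), 593--672.

\bibitem{Pro}
A. Prosperetti, \emph{Viscous effects on small-amplitude surface waves},
Phys. Fluids \textbf{19} (1976), 195--203.

\bibitem{SS}
Y. Shibata and S. Shimizu, \emph{On the maximal $L_p$-$L_q$ regularity of the
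Stokes problem with first order boundary condition; model problems},
J. Math. Soc. Japan \textbf{64} (2012), 561--626.

\bibitem{SW}
Y. Shibata and K. Watanabe, \emph{Maximal $L_1$-regularity of the Navier--Stokes
equations with free boundary conditions via a generalized semigroup theory},
arXiv:2311.04444.

\bibitem{T78}
H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators},
North-Holland, 1978.

\bibitem{T83}
H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
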